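# Certifying thermalization in quantum simulators with fluctuation-dissipation relations of finite accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fluctuation-dissipation relations (FDRs) have been proposed as a way to detect thermalization in quantum simulators without comparing to a calculation. An experiment, however, can check them only for a few perturbations, over a finite time and with finite accuracy. Here, we prove that such data can certify thermalization. If the FDRs between single-site probes in a block and observables in its neighborhood hold to an accuracy exponentially small in the *surface* of the block, then the block has the equilibrium free energy up to a boundary term and obeys the thermal area law. This holds at any positive temperature and for any state, stationary or not, with requirements independent of system size. In the Bose-Hubbard model with bounded occupation, the local density is the only probe needed. For short-range models in $d\geq2$ dimensions, accuracy $\varepsilon$ certifies the free energy density up to $O([\ln(1/\varepsilon)]^{-1/(d-1)})$, and metastable Ising states show that this rate is optimal. For short-range spin chains, we obtain an almost linear bound in trace distance. Finally, we show that FDRs between single-site observables alone can hold exactly in a state with the wrong energy density.

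## I. Introduction

Cold-atom experiments can follow an isolated many-body system as it approaches equilibrium [1]. Thermalization is usually inferred by comparing equal-time observables with a calculation, which is unavailable in the regimes where a quantum simulator is most useful. Schuckert and Knap [2] proposed to avoid this comparison by separately measuring the statistical and spectral functions

$$F(t_1,t_2)=\tfrac12\langle\{A(t_1),B(t_2)\}\rangle,\qquad \rho(t_1,t_2)=\langle[A(t_1),B(t_2)]\rangle, \tag{1}$$

and testing the FDR

$$\rho(\omega)=2\tanh(\beta\omega/2)\,F(\omega). \tag{2}$$

We keep the disconnected part of $F$, which does not affect Eq. (2) in equilibrium. Reference [2] gave measurement protocols and studied the emergence of FDRs numerically in the Bose-Hubbard model and the long-range transverse field Ising model (LTFI).

The eigenstate thermalization hypothesis implies Eq. (2) [2,3]. To infer thermalization from a measurement, one needs the converse. In its exact form this is classical: a state satisfying the Kubo-Martin-Schwinger (KMS) condition for all observables at all times locally minimizes the free energy [4], and extensions cover conserved charges [5]. These theorems give no error bound for an experiment with finite resources.

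Quantitative results are available in related settings. Energy-entropy inequalities certify equilibrium values when the Hamiltonian is known [6], and states promised to be Gibbs states can be tested for equality [7]. Closest to our problem, Bergamaschi, Chen and Vazirani [8] studied qubit states that are stationary up to an error $\epsilon$ under a detailed-balance Lindbladian. In the refined form due to Bergamaschi [9], the mutual information between a region $\Lambda$ and its complement is at most

$$2\beta\|H_\partial\|+e^{\mu|\Lambda|}\epsilon^\lambda ,$$

where $H_\partial$ is the coupling across the boundary and $\mu,\lambda>0$ are constants. The required accuracy is exponentially small in the *volume*, and the bath acts through all Pauli operators, so that it does not conserve particle number. Related conditions have been used for Hamiltonian learning [9,10].

Here, we prove a converse of the FDR whose hypothesis is a finite-time measurement on a closed system. It gives the same boundary term $2\beta\|H_\partial\|$, but needs an accuracy only exponentially small in the *surface*, which is optimal. It also covers long-range interactions and probes that conserve particle number. Surface exponents of this kind are known for classical Glauber [11] and Kawasaki [12] dynamics, and the path arguments used there motivate our proof.

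We define the test in Sec. II. In Sec. III we state what it certifies, apply it to the models of Ref. [2], and show what cannot be certified. All proofs are in the appendices.

## II. Measuring the FDR defect in quantum simulators

### A. Simulators of spin and Hubbard models

We consider a finite box in $\mathbb Z^d$ with $q$ states per site and Hamiltonian $H=\sum_Zh_Z$. Each term acts on at most $k$ sites, where $k\geq2$, and $\sum_{Z\ni i}\|h_Z\|\leq J$. The interactions have finite range or decay as $|i-j|^{-\alpha}$ with $\alpha>d$. We write $H_Q$ for the sum of the terms inside a region $Q$.

We fix an exponent $0<\gamma\leq d$ such that the terms crossing the boundary of any box with longest side $\ell$ have total norm at most $J\ell^\gamma$, enlarging $J$ if necessary. For finite-range interactions in $d\geq2$, one can take $\gamma=d-1$.

Every term conserves the particle number $\sum_i\hat n_i$, where $\hat n_i\in\{0,\dots,\nu\}$, and the state commutes with this number. The *probes* are a fixed set of single-site observables of norm at most one that generate all number-conserving on-site operators. We treat two cases.

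*Spin models.—* We set $\nu=0$, so no conservation law is assumed. For spin 1/2, two Pauli matrices per site serve as probes.

*Hubbard models.—* The Hamiltonian consists of nearest-neighbor hopping, with amplitudes of modulus at least $J_{\min}>0$, and of terms commuting with every $\hat n_i$. For bosons, truncated to at most $\nu$ per site as in Ref. [2], the only probe is $\hat n_i/\nu$. For spin-1/2 fermions, the probes are $\hat n_{i\uparrow}$, $\hat n_{i\downarrow}$ and one transverse spin component.

### B. FDRs on a finite time window

We choose a cube $\Lambda$ of side $\ell$, a time $T$, a window $t_*$ and an inverse temperature $\beta>0$. A probe $A$ in $\Lambda$ is applied at a variable time, and an observable $B$ is read out at the fixed time $t_2=T+2t_*$. From the data we form

$$\delta_{AB}(s)=\int_{-t_*}^{t_*}\frac{dt}{\beta\cosh(\pi t/\beta)}\Big[\rho(T+s+t,t_2)-\frac{4it}{\beta}F(T+s+t,t_2)\Big]. \tag{3}$$

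As shown in App. A, this is Eq. (2) written in the time domain with a smooth frequency filter. For $|s|\leq t_*$, the probe never comes after the readout.

The readout must cover the light cone of the probes. We choose regions $\Lambda\subset V\subset V'$ such that, for times $|t|\leq2t_*$:

- evolving a probe with $H_V$ instead of $H$ causes an error of at most $e^{-t_*/\beta}$;
- evolving a number-conserving operator of unit norm on $V$ with $H_{V'}$ instead of $H$ causes an error of at most $e^{-t_*/\beta}$.

By the Lieb-Robinson bound [13], margins of width $O(t_*+\ln\ell)$ suffice for finite-range interactions. For power-law interactions, margins polynomial in $\ell$ and exponential in $t_*$ suffice. The *FDR defect* is

$$\varepsilon=\sup_{A,B,\,|s|\leq t_*}|\delta_{AB}(s)|, \tag{4}$$

where $A$ runs over the probes in $\Lambda$ and $B$ over number-conserving observables on $V'$ with $\|B\|\leq1$.

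For a probe with eigenvalues $\pm1$, one obtains $\rho$ from a local pulse and $F$ from a non-destructive projective measurement [2,14]. Other probes are linear combinations of such observables, and can also be treated by non-Hermitian linear response [15]. Expanding $B$ in an operator basis determines the defect to accuracy $\delta$ in $q^{O(|V'|)}\mathrm{poly}(t_*/\delta)$ runs, independently of system size. The value of $\beta$ can be chosen in post-processing. Only bounds on the couplings are needed, not their values.

A thermalized system passes this test. If its reduced state on the light cone of $V'$ is within $\delta$ in trace norm of that of a Gibbs state, then $\varepsilon\leq3\delta+O(e^{-t_*/\beta})$ (App. A). This includes pure states and needs no assumption about off-diagonal matrix elements.

## III. Certifying thermalization with fluctuation-dissipation relations

### A. Free energy and thermal area law

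Let $\sigma_\Lambda$ be the state of $\Lambda$ at time $T$, and let $p_N$ be the probability of finding $N$ particles there. We compare $\sigma_\Lambda$ with

$$\pi_\Lambda=\sum_Np_N\pi_N,$$

where $\pi_N$ is the canonical Gibbs state of $H_\Lambda$ with $N$ particles. Among states with this number distribution, $\pi_\Lambda$ minimizes the free energy $\mathcal F=\langle H_\Lambda\rangle-\mathcal S/\beta$, where $\mathcal S$ is the entropy. For spin models it is the usual Gibbs state. Let $H_\partial$ be the coupling between $\Lambda$ and $V\setminus\Lambda$, and let $I$ be their mutual information at time $T$.

**Theorem 1.—** *There is a constant $C$, depending only on $d,k,q,\gamma,\beta J$, the choice of probes and, for Hubbard models, $\beta J_{\min}$, with the following property. If*

$$t_*\geq C\beta\ell^{\gamma+d/2}\qquad\text{and}\qquad\varepsilon\leq e^{-C\ell^\gamma}, \tag{5}$$

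*then*

$$\beta\big[\mathcal F(\sigma_\Lambda)-\mathcal F(\pi_\Lambda)\big]+I\;\leq\;2\beta\|H_\partial\|+\ln(1+\nu\ell^d)+\ell^{-d}. \tag{6}$$

Both terms on the left are non-negative, and the first equals the relative entropy $D(\sigma_\Lambda\|\pi_\Lambda)$. The leading term on the right is that of the area law for exact Gibbs states [16]. We assume no stationarity, translation invariance or decay of correlations.

The proof extends the FDR from the probes to an operator that exchanges $\Lambda$ with a fictitious thermal copy. This operator acts on the whole volume of $\Lambda$, but it changes the energy only at the surface. We assemble it so that every intermediate operator has the same property and conserves the particle number of the system. The copy is a device of the proof and is not prepared in the experiment.

### B. Hubbard models and the long-range transverse field Ising model

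Choosing the largest $\ell$ allowed by Eq. (5) gives

$$\frac{\mathcal F(\sigma_\Lambda)-\mathcal F(\pi_\Lambda)}{\ell^d}=O\Big([\ln(1/\varepsilon)]^{-(d-\gamma)/\gamma}\Big). \tag{7}$$

For the two-dimensional Bose-Hubbard model of Ref. [2], density probes thus certify the free energy per site up to $O(1/\ln(1/\varepsilon))$. This holds at every filling and interaction strength, including near phase transitions, and no chemical potential has to be known. The same rate holds for the two-dimensional Fermi-Hubbard model.

For the LTFI with $1<\alpha<2$ we have $\gamma=2-\alpha$, so the exponent in Eq. (7) is $(\alpha-1)/(2-\alpha)$. For $\alpha\geq2$, every $\gamma>0$ is admissible, so the exponent can be made arbitrarily large. Read in reverse, Eq. (7) gives a minimum FDR violation for any prethermal state with an extensive excess of free energy.

### C. Short-range spin chains

In one dimension the boundary does not grow with the block, and the certificate becomes efficient.

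**Theorem 2.—** *Fix a translation-invariant, finite-range interaction on a spin chain, $\beta>0$ and $0<\zeta<1$. There are constants $C,C'$ with the following property. Let $0<\delta<1/2$, let $\Lambda$ be an interval $X$ extended by $\lceil C\ln(1/\delta)\rceil$ sites on each side, and let $t_*\geq C\beta\ln(1/\delta)$. If $\varepsilon\leq\delta$, then*

$$\|\sigma_X-\sigma^{\rm Gibbs}_X\|_1\leq C'|X|\,\delta^{1-\zeta}, \tag{8}$$

*where $\sigma^{\rm Gibbs}$ is the Gibbs state of the whole chain.*

The readout region has $|X|+O(\ln(1/\delta))$ sites. For fixed $X$, the number of runs is therefore polynomial in $1/\delta$ at every temperature.

### D. Non-thermal states that satisfy FDRs

Two examples, proved in App. F, show the limits of such certificates.

*Metastable states.—* For $d\geq2$ and large $L$, consider the low-temperature Ising model in a field proportional to $1/L$. It has a stationary state with

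$$\varepsilon\leq e^{-cL^{d-1}}+O(e^{-t_*/\beta}),\qquad D(\sigma_\Lambda\|\pi_\Lambda)\geq\frac{c\,\ell^d}{L}-\ln2, \tag{9}$$

for a constant $c>0$. If $L$ is a small fixed multiple of $\ell$, this state violates Eq. (6) for large $\ell$, although its defect is exponentially small in $\ell^{d-1}$. Over the class of finite-range models, the accuracy exponent in Eq. (5) and the rate in Eq. (7) are therefore optimal.

*Two-temperature states.—* Take the open Ising chain $H=-J_0\sum_is^z_is^z_{i+1}$ with $s^z_i=\pm1$. Give even and odd bonds the inverse temperatures $\beta+\theta$ and $\beta-\theta$. Away from the ends, every pair of single-site observables then satisfies the FDR at inverse temperature $\beta$ exactly. The mean energy per bond is nevertheless

$$-\tfrac12J_0\big[\tanh J_0(\beta+\theta)+\tanh J_0(\beta-\theta)\big], \tag{10}$$

which tends to its infinite-temperature value as $\theta\to\infty$. Equal-site FDRs, such as those evaluated in Ref. [2], thus cannot by themselves certify thermalization in general. Multi-site readouts are needed.

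## IV. Conclusions and Outlook

We have shown that FDRs measured with single-site probes, for a finite time and with finite accuracy, certify local thermal equilibrium. The required accuracy is set by the surface of the block, and metastable states show that this scaling is necessary. Conservation of particle number, which restricts the probes available in optical lattices, does not worsen the exponent.

We have not optimized the constants. The number of runs grows exponentially with the size of the readout region, so our bounds are efficient only for short-range chains. It would be valuable to identify models in which a few multi-site readouts suffice. Other natural extensions are unbounded boson occupations and certificates for generalized Gibbs ensembles.

## Appendix A: The FDR defect as an operator

We set $\beta=1$. Constants $C$ may change from line to line. Unless stated otherwise, $H$ now means $H_V$, and $\sigma$ is the state of $V$ at time $T$, which we take as the origin of time.

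*Time-domain form.—* Write $X(t)=\sum_\omega e^{i\omega t}X_\omega$, where $[H,X_\omega]=\omega X_\omega$, and define

$$\Delta(X)=X(i/2)\sigma-\sigma X(-i/2),\qquad \Delta_s(X)=\sum_\omega\frac{e^{i\omega s}\Delta(X_\omega)}{\cosh^2(\omega/2)}. \tag{A1}$$

The KMS condition for $X$ is $\Delta(X_\omega)=0$ for all $\omega$. Now use $\int dt\,e^{i\omega t}\operatorname{sech}\pi t=\operatorname{sech}(\omega/2)$ and its derivative in $\omega$. For any $G$, this gives

$$\operatorname{Tr}[G\Delta_s(X)]=-\int\frac{dt}{\cosh\pi t}\Big(\langle[X(s+t),G]\rangle-2it\langle\{X(s+t),G\}\rangle\Big). \tag{A2}$$

In particular, $\|\Delta_s(X)\|_1\leq3\|X\|\,\|\sigma\|_1$.

Applied to the whole system, Eq. (A2) shows that the integral (3), extended over all times, vanishes in any Gibbs state. Linearity in the state and the Lieb-Robinson bound then give the last claim of Sec. II.

*Reduction to $V$.—* For a number-conserving observable $G$ on $V$ with $\|G\|\leq1$, choose $B=e^{-2it_*H_{V'}}Ge^{2it_*H_{V'}}$. By the choice of $V$ and $V'$,

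$$\delta_{AB}(s)=-\operatorname{Tr}[G\Delta_s(A)]+O(e^{-t_*})\qquad(|s|\leq t_*).$$

Since $\Delta_s(A)$ conserves particle number, such $G$ determine its trace norm up to a factor of 2. For $0<\kappa\leq1$, define the seminorm

$$\|X\|_*=\sup_se^{-\kappa|s|}\|\Delta_s(X)\|_1.$$

Using the bound $\|\Delta_s(A)\|_1\leq3$ for $|s|>t_*$, we obtain

$$\varepsilon_0:=\max_{\text{probes }A}\|A\|_*\leq2\varepsilon+Ce^{-\kappa t_*}. \tag{A3}$$

## Appendix B: FDRs for products of operators

*Ancillas.—* An ancilla is a finite-dimensional space with a Hamiltonian $K$. Its *weight* is $\operatorname{Tr}e^{-K}$. We allow operators $X$ from the system with one ancilla to the system with another, and set

$$X(t)=e^{i(H+K')t}Xe^{-i(H+K)t},$$

$$\Delta(X)=X(i/2)(\sigma\otimes e^{-K})-(\sigma\otimes e^{-K'})X(-i/2).$$

The definitions of $\Delta_s$ and $\|\cdot\|_*$ carry over. Substitution gives

$$\Delta(XY)=X(i/2)\Delta(Y)+\Delta(X)Y(-i/2) \tag{B1}$$

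and the following rules.

(a) An operator acting only on ancillas has $\|X\|_*=0$.

(b) Tensoring with the identity on an ancilla of weight $z$ multiplies $\|X\|_*$ by $z$.

(c) Let $\mathbb E$ be the Gibbs expectation over an ancilla factor of weight $z$ present in both input and output. Then $\|\mathbb EX\|\leq\|X\|$ and $\|\mathbb EX\|_*\leq\|X\|_*/z$, because $\Delta_s(\mathbb EX)$ is the partial trace of $\Delta_s(X)/z$.

*Energy barriers.—* Let $b=\min\{1,1/(4kJ)\}$. We say that $X$ has *barrier* $W$ if $\|X(\pm ib)\|\leq e^W$. Barriers add under multiplication.

We use the standard commutator estimate, as in Ref. [17]. If $v$ acts on at most $k$ sites, its $m$-fold commutator with $H$ has norm at most $(2kJ)^mm!\|v\|$. Hence $\|v(iy)\|\leq2\|v\|$ for $|y|\leq b$. Suppose $H_0$ is obtained from $H$ by deleting terms of total norm $W$. Differentiating in $y$ and applying Grönwall's inequality gives

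$$\|e^{-yH}e^{yH_0}\|,\ \|e^{-yH_0}e^{yH}\|\leq e^{2|y|W}\qquad(|y|\leq b). \tag{B2}$$

*An energy register.—* We record energy changes in an auxiliary coordinate $x\in\mathbb R$, as for the ideal battery of quantum thermodynamics [18]. Let $(U_\omega f)(x)=f(x-\omega)$ and

$$\widehat X=\sum_\omega X_\omega\otimes U_\omega.$$

After a Fourier transform in $x$, the operator $\widehat X$ is multiplication by $X(t)$. The map $X\mapsto\widehat X$ therefore preserves products and norms. Moreover,

$$e^{yx}\widehat Xe^{-yx}=\widehat{X(-iy)}. \tag{B3}$$

Operator-valued functions $\Phi(x)$ carry the norm $\|\int\Phi^\dagger\Phi\,dx\|^{1/2}$.

Let $\chi(x)=\pi^{-1/2}e^{-x^2}$, and for $E\geq1$ let $w=\chi*1_{[-E,E]}$. Then $0\leq w\leq1$, and Gaussian integration gives

$$|w(x\pm i\kappa)|\leq e^{\kappa^2}w(x),\quad 1-w(x)\leq Ce^{b(|x|-E)/2},\quad \|e^{3|x|/2}w\|_2\leq Ce^{2E}. \tag{B4}$$

If $X$ has barrier $W$, Eq. (B3) gives $\|e^{b|x|}\widehat X\chi\|\leq Ce^W$. For any function $0\leq f\leq2(1-w)$, the Cauchy-Schwarz inequality then yields

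$$\|f\widehat X\chi\|+\|\langle f|\widehat X|\chi\rangle\|\leq Ce^{W-bE/2}. \tag{B5}$$

*A frequency filter.—* Define

$$g[X]=\langle w|\widehat X|\chi\rangle=\int dt\,\check g(t)X(t),\qquad \check g(t)=\frac{\sin Et}{\pi t}e^{-t^2/2}.$$

For $0\leq c\leq1/2$, we have

$$\begin{aligned}
\|X-g[X]\|&\leq Ce^{W-bE/2}\quad\text{if $X$ has barrier }W,\\
\|g[X]\|+\|\partial_tg[X](t)\|&\leq CE^2\|X\|,\\
\|\Delta(g[X](t-ic))\|_1&\leq Ce^{2E+\kappa|t|}\|X\|_*.
\end{aligned} \tag{B6}$$

The first line is Eq. (B5) with $f=1-w$, since $\int\chi=1$. The second follows from the form of $\check g$. For the third, write

$$\cosh^2(\omega/2)=\sum_{\theta=0,\pm1}c_\theta e^{\theta\omega},\qquad c_0=\tfrac12,\quad c_{\pm1}=\tfrac14.$$

The operator on the left then equals $\sum_\theta c_\theta\int ds\,\check g(s+i(c+\theta))\Delta_{t+s}(X)$. The bound follows from $|\check g(s+iy)|\leq CEe^{|y|E-s^2/2}$ for $|y|\leq3/2$.

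*Product rule.—* For the proof of Theorem 1, set $n=\max(\ell^d,n_0)$ with a large constant $n_0$, and take $\kappa=n^{-1/2}$. Fix $e^{-n}\leq\eta\leq1/n$. We call $X$ *$(p,U)$-controlled at weight $z$* if some $Y$ satisfies

$$\|X-Y\|\leq n^p\eta,\qquad \|Y\|_*\leq z\,e^U\eta^{-p}\varepsilon_0. \tag{B7}$$

A linear combination whose coefficients have total modulus at most $n^C$ costs only $p\to p+C$. The same is true of removing a factor $n^C$ from the weight.

**Lemma 1.—** *Let $X_1,\dots,X_m$, with $m\leq Cn$, be contractions that are $(p,U)$-controlled at weight $z$. Suppose that $\eta\leq n^{-p-2}$ and that every partial product $P_j=X_j\cdots X_1$ has barrier $W$, with $1\leq W\leq Cn$. Then $P_m$ is $(p+C,U+CW)$-controlled at weight $z$.*

The loss is thus exponential in the barrier but only polynomial in the number of factors. Earlier passages from single-site to multi-site detailed balance appear in Refs. [8,9].

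*Proof.—* Let $Y_j$ approximate $X_j$ as in Eq. (B7). Take $E=(2/b)(W+\ln\eta^{-1})\leq Cn$, and set

$$Y=\langle w|\,w\widehat Y_mw\cdots w\widehat Y_1w\,|\chi\rangle.$$

To compare $Y$ with $P_m$, let $\Psi_0=\Phi_0=\chi$, $\Psi_j=\widehat Y_jw\Psi_{j-1}$ and $\Phi_j=\widehat P_j\chi$. Then

$$\Psi_j-\Phi_j=\widehat Y_jw(\Psi_{j-1}-\Phi_{j-1})-\widehat Y_j(1-w)\Phi_{j-1}+(\widehat Y_j-\widehat X_j)\Phi_{j-1}.$$

The last two terms have norm at most $Cn^p\eta$, by Eqs. (B5) and (B7). Products of the norms $\|Y_j\|$ are at most $(1+n^{-2})^m\leq C$. Thus $\|\Psi_m-\Phi_m\|\leq Cmn^p\eta$. Pairing with $w^2$ and using Eq. (B5) with $f=1-w^2$ gives

$$\|Y-P_m\|\leq C\sqrt E\,mn^p\eta\leq n^{p+C}\eta.$$

To bound the defect, note that $Y$ is a finite linear combination of products of frequency components of the $Y_j$. Apply Eq. (B1) to each product. Then use Eq. (B3), the above expansion of $\cosh^2(\omega/2)$, and Parseval's identity. This gives

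$$\Delta(Y)=\sum_{j,\theta}c_\theta\int dt\,\widetilde L_{j\theta}(t)\,\Delta_t(Y_j)\,\widetilde R_{j\theta}(t), \tag{B8}$$

where tildes denote Fourier transforms in $x$, and

$$\begin{aligned}
R_{j\theta}&=e^{(1/2-\theta)x}\,w\widehat Y_{j-1}w\cdots\widehat Y_1w\,e^{-x/2}\chi,\\
L_{j\theta}^\dagger&=e^{(1/2+\theta)x}\,w\widehat Y_{j+1}^\dagger w\cdots\widehat Y_m^\dagger w\,e^{-x/2}w.
\end{aligned}$$

Both functions are entire in $x$, with Gaussian decay in horizontal strips. Shift their Fourier contours by $\pm i\kappa$. By Eq. (B4), all factors of $w$ together cost at most $e^{\kappa^2(m+2)}\leq C$. Applying the Cauchy-Schwarz inequality to the leftmost factor $e^{(1/2\pm\theta)x}w$ gives

$$\|\widetilde L_{j\theta}(t)\|,\ \|\widetilde R_{j\theta}(t)\|\leq Ce^{CE-\kappa|t|}.$$

The same argument applies with every $Y_j$ replaced by $Y_j(s)$. Hence

$$\|\Delta(Y(s))\|_1\leq C\kappa^{-1}e^{CE+\kappa|s|}\sum_j\|Y_j\|_*.$$

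Finally, $\Delta_s(Y)=\int dt\,(2t/\sinh\pi t)\,\Delta(Y(s+t))$. It follows that $\|Y\|_*\leq ze^{U+CW}\eta^{-p-C}\varepsilon_0$. ∎

For a bounded number of factors, rescaling extends Lemma 1 to operators of bounded norm.

## Appendix C: Exchanging a block with a thermal copy

For a box $Q\subset\Lambda$, let $\mathcal H_{Q,N}$ be its $N$-particle space. With Hamiltonian $H_Q$, a copy of this space is an ancilla whose weight is the canonical partition function $Z_Q(N)$. Define

$$S_Q^N=\sum_{\mu,\mu'}|\mu\rangle\langle\mu'|_{\rm system}\otimes|\mu'\rangle\langle\mu|_{\rm ancilla}, \tag{C1}$$

where $\mu,\mu'$ run over an orthonormal basis of $\mathcal H_{Q,N}$. This operator projects $Q$ onto $N$ particles and exchanges its content with the ancilla. For fermions, $|\mu\rangle\langle\mu'|$ is an even operator on $Q$, and ancillas are ordinary tensor factors.

**Lemma 2.—** *For every $N$ there is a $Y_0$ with*

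$$\|S_\Lambda^N-Y_0\|\leq n^{-10},\qquad \|Y_0\|_*\leq Z_\Lambda(N)\,e^{C(\ell^\gamma+\ln^3n)}\varepsilon_0.$$

We prove this in four steps. The first two are needed only for Hubbard models.

*Step 1: From densities to hopping.—* On-site number-conserving operators are fixed polynomials in the probes. By Lemma 1, those of bounded norm are $(C,C)$-controlled at weight 1. So is $[H,\hat n_i]$, with approximant $(\hat n_i(\eta)-\hat n_i)/(i\eta)$.

For neighbors $i,j$, the double commutator $[[H,\hat n_i],\hat n_j]$ is minus the hopping term on that bond. At fixed $\hat n_i+\hat n_j$, the on-site operators generate the full matrix algebra on each block of fixed $\hat n_i$, and hopping connects adjacent blocks. Together they therefore generate all number-conserving operators on the bond. All operators used here have barrier $O(1)$, so Lemma 1 applies.

An operator on sites $(i,j)$ is obtained from one on $(i,l)$ by conjugating with the exchange of sites $l$ and $j$. Choosing $l$ midway doubles the distance with one application of Lemma 1. Thus every number-conserving contraction on two sites of $\Lambda$ is $(C\ln n,C\ln n)$-controlled at weight 1.

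*Step 2: Canonical partition functions.—* Let $Q$ have longest side $\ell_Q$. We show that, for nonempty sectors and $c$ between $a$ and $a'$,

$$Z_Q(a\pm1)\leq n^CZ_Q(a), \tag{C2}$$

$$Z_Q(a)Z_Q(a')\leq n^Ce^{C\ell_Q^\gamma}Z_Q(c)Z_Q(a+a'-c). \tag{C3}$$

Consider a number sector with Hamiltonian $K$ and partition function $Z$. Obtain $K_0$ by deleting terms of total norm $W$. Let $P$ be a projector that commutes with $K_0$ and has Gibbs probability $r$. Hölder's inequality and Eq. (B2) give

$$rZ=\operatorname{Tr}\big[e^{-(1-b)K}(e^{-bK}e^{bK_0})e^{-bK_0}P\big]\leq Z^{1-b}e^{2bW}(\operatorname{Tr}Pe^{-K_0})^b.$$

Therefore

$$Z\leq e^{2W}r^{-1/b}\operatorname{Tr}Pe^{-K_0}. \tag{C4}$$

Restoring the deleted terms changes any canonical partition function by a factor of at most $e^W$.

In sector $a+1$, some site is occupied with probability at least $1/n$. Apply Eq. (C4) to this event, deleting all terms that touch the site. Lowering its occupation by one then costs only a degeneracy factor of at most $q$. This proves Eq. (C2) for $a+1$. For $a-1$, use a site that is not full.

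For Eq. (C3), take two copies of $Q$ with $a$ and $a'$ particles, and order the sites lexicographically. For any configuration of occupations, exchange longer and longer initial segments between the copies. The particle number of the first copy moves from $a$ to $a'$ in steps of at most $\nu$. Hence there are a segment and a number $c'$, with $|c'-c|\leq\nu$, such that the exchange produces $c'$ with Gibbs probability at least $1/(Cn)$.

Apply Eq. (C4) to this event, cutting both copies along the boundary of the segment. The segment is a union of at most $d$ boxes, so $W\leq C\ell_Q^\gamma$. The exchange preserves the cut Hamiltonian and maps the event into the sector $(c',a+a'-c')$. Restoring the cuts and using Eq. (C2) proves Eq. (C3).

*Step 3: Joining two halves.—* Bisect the longest side of $Q$, so that $Q=Q'\cup Q''$, and set $W=C\ell_Q^\gamma$. Suppose that the exchanges (C1) of both halves are $(p,U)$-controlled for all particle numbers, at weights equal to their partition functions. Take $p$ and $U$ at least as large as in Step 1. We show that $S_Q^N$ is $(p+C,U+CW)$-controlled at weight $Z_Q(N)$. In this step, "controlled" means with parameters of this form.

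Let $\mathcal K_c=\mathcal H_{Q',c}\otimes\mathcal H_{Q'',N-c}$, with Hamiltonian $H_{Q'}+H_{Q''}$. Its weight satisfies $z_c\leq e^WZ_Q(N)$.

Let $S_{a\to a'}$ project the system onto $\mathcal K_a$ and exchange its content with an ancilla $\mathcal K_{a'}$. The outgoing ancilla is $\mathcal K_a$. This operator intertwines the Hamiltonians obtained by cutting the boundaries of $Q'$ and $Q''$. By Eq. (B2), it has barrier $W$ for all $a,a'$.

The operator $S_{a\to a}=S_{Q'}^aS_{Q''}^{N-a}$ is controlled at weight $z_a$, by Lemma 1 and rule (b).

To transfer one particle, let $\psi_j$ and $\phi_j$ annihilate mode $j$ in the system and in the ancilla, respectively. Then

$$S_{c\to c+1}=\frac{\pm1}{(c+1)(N-c)}\sum_{j\in Q',\,l\in Q''}\phi_l^\dagger\,S_{Q''}^{N-c-1}\,\psi_j^\dagger\psi_l\,S_{Q'}^c\,\phi_j. \tag{C5}$$

To check this, start with the system in $\xi'\otimes\xi''$ and the ancilla in $\upsilon'\otimes\upsilon''$. A summand leaves the system in $\hat n_j\upsilon'\otimes\upsilon''$ and the ancilla in $\xi'\otimes\hat n_l\xi''$. For fermions there is also a sign, which depends only on $c$. Summing over modes gives the factor $(c+1)(N-c)$.

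The outer two factors in Eq. (C5) have zero seminorm by rule (a). The middle three are controlled at weight $Z_{Q'}(c)Z_{Q''}(N-c-1)$, which is at most $n^Cz_{c+1}$ by Eq. (C2). By Lemma 1, $S_{c\to c+1}$ is controlled at weight $z_{c+1}$.

Now let $a<a'$; the opposite case follows by interchanging the halves. Introduce ancillas $\mathcal K_{a+1},\dots,\mathcal K_{a'}$, and apply $S_{a\to a+1},S_{a+1\to a+2},\dots$ in turn. Each intermediate ancilla lends its content to the system and receives it back in the next step. The partial products are therefore exactly $S_{a\to c}\otimes1$, and all have barrier $W$.

By rule (b), the step starting from $c$ is controlled at weight $z_c^{-1}\prod_{j=a}^{a'}z_j$. Apply Lemma 1 once to the whole sequence, and remove the intermediate ancillas by rule (c). This controls $S_{a\to a'}$ at weight

$$\max_{a\leq c<a'}\frac{z_az_{a'}}{z_c}\leq n^Ce^{CW}\max_cz_{a+a'-c}\leq n^Ce^{CW}Z_Q(N),$$

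where we applied Eq. (C3) to both halves.

Finally, let $\iota_a:\mathcal K_a\to\mathcal H_{Q,N}$ be the inclusion of ancillas. It and its adjoint have zero seminorm by rule (a), and barrier $W$ by Eq. (B2). Since

$$S_Q^N=\sum_{a,a'}\iota_aS_{a\to a'}\iota_{a'}^\dagger$$

has at most $Cn^2$ terms, one more application of Lemma 1 completes the step.

*Step 4: Iteration.—* For a single site, Eq. (C1) is a bounded sum of products of probes and ancilla operators, all with barrier $O(1)$. It is therefore $(C,C)$-controlled at weight $Z_Q(N)$.

Reaching $\Lambda$ takes $O(\ln n)$ levels of bisection. Along any branch, the longest side halves, up to rounding, every $d$ levels. The values $\ell_Q^\gamma$ therefore sum to $O(\ell^\gamma)$. We end with $p\leq C\ln n$ and $U\leq C(\ell^\gamma+\ln n)$, independently of $\eta$.

Choose $\eta=n^{-p-10}$ with this final $p$. For $n\geq n_0$, this satisfies all the conditions imposed on $\eta$, and Eq. (B7) gives Lemma 2. ∎

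## Appendix D: From the exchange to the free energy

We now prove Theorem 1. Let $\sigma_{\rm out}$ be the state of $V\setminus\Lambda$. For fermions, we order the modes of $\Lambda$ first.

*Regularization.—* By continuity, we may assume that $\sigma$ has full rank. We then mix it with weight $e^{-n^2}$ of $q^{-|\Lambda|}1\otimes\sigma_{\rm out}$. This increases $\varepsilon_0$ by at most $6e^{-n^2}$. The left side of Eq. (6) changes by at most $Cn^2e^{-n^2}$, by the Alicki-Fannes continuity bound for the conditional entropy [19]. For large $n_0$, both changes are negligible below.

Fix $N$, and write $S=S_\Lambda^N$ and $\Omega=\sigma\otimes\pi_N$. We normalize the ancilla in the definition of $\Delta$, which removes $Z_\Lambda(N)$ from Lemma 2. With identities understood,

$$e^{-Cn^2}\sigma_{\rm out}\leq\Omega\leq e^{Cn}\sigma_{\rm out}. \tag{D1}$$

Let $\lambda_j$ be the eigenvalues of $\Omega$, and let $u_{jl}=\ln(\lambda_l/\lambda_j)$. In the eigenbasis of $\Omega$, define

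$$\langle f(u);X\rangle=\sum_{j,l}\lambda_lf(u_{jl})S_{lj}X_{jl}.$$

The functional $\langle\,\cdot\,;S\rangle$ is a positive measure of mass at most one, and $\langle e^{-u};S\rangle\leq1$. Since $S$ commutes with $\sigma_{\rm out}$, Eq. (D1) gives

$$\langle e^u;S\rangle=\operatorname{Tr}(\Omega^2S\Omega^{-1}S)\leq e^{Cn^2}.$$

These tail bounds and the Cauchy-Schwarz inequality imply, for $m=1,2$,

$$\langle u^{2m}(1+e^{-u/2});S\rangle\leq Cn^{4m},\qquad |\langle f;X\rangle|\leq\langle|f|^2;S\rangle^{1/2}\|X\|. \tag{D2}$$

*Entropy change equals energy change.—* Let $H_{\rm t}$ be the total Hamiltonian of system and ancilla. Both $S$ and $[H_{\rm t},S]=[H_\partial,S]$ have barrier $C\ell^\gamma$. Take $Y=g[Y_0]$, with $Y_0$ from Lemma 2 and $E=C(\ell^\gamma+\ln n)$. Equation (B6) gives

$$\|Y-S\|+\|[H_{\rm t},Y-S]\|\leq Cn^{-8}. \tag{D3}$$

Put $y=n^{-10}$, $c=1/2-y$ and $v=u_{jl}-\omega$. From the definition of $\Delta$,

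$$\lambda_le^{-yu_{jl}}\,v\,(Y_\omega)_{jl}=\frac{ve^{cv}}{2\sinh(v/2)}\,e^{c\omega}\Delta(Y_\omega)_{jl}.$$

The first factor on the right has the Fourier representation

$$\frac{ve^{cv}}{2\sinh(v/2)}=\frac\pi2\int\frac{e^{ivt}\,dt}{\cosh^2\pi(t+ic)}.$$

Multiplying by $S_{lj}$ and summing over $j,l,\omega$, we find

$$\langle ue^{-yu};Y\rangle-\langle e^{-yu};[H_{\rm t},Y]\rangle=\frac\pi2\int dt\,\frac{\operatorname{Tr}[S\,\Omega^{-it}\Delta(Y(-t-ic))\,\Omega^{it}]}{\cosh^2\pi(t+ic)}. \tag{D4}$$

The denominator has modulus $\sinh^2\pi t+\sin^2\pi y$. By Eq. (B6), the right side is therefore at most $Cy^{-1}e^{2E}\|Y_0\|_*$ in modulus. By Lemma 2 and Eq. (A3), this is at most $n^{-6}$ once the constant in Eq. (5) is large enough.

On the left side, replacing $y$ by zero and $Y$ by $S$ costs $O(n^{-6})$, by Eqs. (D2) and (D3). Thus

$$\operatorname{Tr}(S^2\Omega\ln\Omega)-\operatorname{Tr}(S\Omega S\ln\Omega)=\operatorname{Tr}(\Omega S[H_\partial,S])+O(n^{-6}). \tag{D5}$$

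*Summing over sectors.—* Let $P_N$ project $\Lambda$ onto $N$ particles, so that $S^2=P_N$. The system marginal of $S\Omega S$ is

$$\tau_N=\pi_N\otimes\operatorname{Tr}_\Lambda(P_N\sigma),$$

and its ancilla marginal is $P_N\sigma_\Lambda P_N$. Put $\tau=\sum_N\tau_N$. The states $\sigma$ and $\tau$ have the same marginal outside $\Lambda$ in each number sector. Summing Eq. (D5) over $N$ therefore gives

$$\operatorname{Tr}[(\sigma-\tau)(\ln\sigma-\ln\tau)]=\operatorname{Tr}[(\tau-\sigma)H_\partial]+O(n^{-5}).$$

The left side is $D(\sigma\|\tau)+D(\tau\|\sigma)$. Hence $D(\sigma\|\tau)\leq2\|H_\partial\|+O(n^{-5})$.

Since $\tau\leq(\sum_N\pi_N)\otimes\sigma_{\rm out}$, operator monotonicity of the logarithm gives

$$D(\sigma\|\tau)\geq D(\sigma_\Lambda\|\pi_\Lambda)+I+\sum_Np_N\ln p_N.$$

The last sum is at least $-\ln(1+\nu\ell^d)$. For large $n_0$, the remaining errors total at most $1/n\leq\ell^{-d}$. This proves Eq. (6). ∎

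## Appendix E: Trace-distance bound for spin chains

We use two known facts about bounded finite-range interactions in one dimension.

(i) Let $v$ have bounded support and let $y$ lie in a bounded interval. Then $\|v(iy)\|\leq C\|v\|$. Moreover, $v(iy)$ is within $Ce^{-m}\|v\|$ of an operator supported within distance $m$ of $v$ [20,21].

(ii) For translation-invariant interactions, Gibbs states of finite intervals have uniformly decaying correlations. Operators of unit norm on opposite sides of a gap of $r$ sites have connected correlation at most $Ce^{-r/\xi}$ [21].

*Single-site probes.—* Take $\kappa=1$, so that $\varepsilon_0\leq C\delta$ by Eq. (A3). By (i), a probe $A$ and its continuation $A(-i)$ have bounded barriers for any fixed $b$. Equation (B6) holds for any such $b$, with constants depending on $b$. Approximating $A$ by $g[A]$ gives

$$\|A\sigma-\sigma A(-i)\|_1\leq C_b(e^{2E}\delta+e^{-bE/2})\leq C\delta^{1-\zeta/2},$$

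where we chose $b=8/\zeta$ and $E=1+(\zeta/4)\ln(1/\delta)$.

*The exchange.—* Let $\Omega=\sigma\otimes\pi_\Lambda$. The system and its copy form a ladder, to which (i) applies. Build the exchange $S$ of $\Lambda$ site by site. Each partial exchange $S_j$ changes $H_{\rm t}$ only by boundedly many local terms. By (i) and the argument for Eq. (B2), $\|S_j(-i)\|\leq C$.

The defect $\Delta'(Y)=Y\Omega-\Omega Y(-i)$ obeys

$$\Delta'(Y_1Y_2)=Y_1\Delta'(Y_2)+\Delta'(Y_1)Y_2(-i).$$

A single-site exchange is a fixed polynomial in probes and ancilla operators. Telescoping therefore gives $\|\Delta'(S)\|_1\leq C|\Lambda|\delta^{1-\zeta/2}$.

*Local observables.—* Let $G$ act on $X$, with $\|G\|\leq2$ and $\operatorname{Tr}\pi_\Lambda G=0$. Then

$$\operatorname{Tr}\sigma G=\operatorname{Tr}(GS\,S\Omega)=\operatorname{Tr}(\Omega\,\Gamma\,G_{\rm anc})+O(|\Lambda|\delta^{1-\zeta/2}).$$

Here $G_{\rm anc}=SGS$ acts on the copy, and $\Gamma=S(-i)S=e^{H_{\rm t}}e^{-SH_{\rm t}S}$.

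The operator $\Gamma$ is an ordered exponential of boundary terms evolved in imaginary time. By (i), it is bounded and lies within $Ce^{-m}$ of an operator supported within distance $m$ of the ends of $\Lambda$. Take the expectation of that operator over the system, and expand the result in products of operators at the two ends of the copy. The expansion costs a factor $q^{Cm}$.

Let $r$ be the distance from $X$ to the ends. Applying (ii) twice gives

$$|\operatorname{Tr}(\Omega\,\Gamma\,G_{\rm anc})|\leq Ce^{-m}+Cq^{Cm}e^{-(r-m)/\xi}.$$

For $m=\lceil\ln(1/\delta)\rceil$ and a sufficiently large constant in Theorem 2, this is $O(\delta)$. Thus $\sigma_X$ is within $C|\Lambda|\delta^{1-\zeta/2}$ of the marginal of $\pi_\Lambda$.

The Gibbs state of the whole chain also satisfies $\varepsilon_0\leq C\delta$, so it obeys the same bound. The triangle inequality gives Eq. (8). ∎

## Appendix F: Non-thermal states with small FDR defect

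Here $H$ and $\sigma$ refer to the whole system, and both are diagonal in the spin configurations $\mathbf s$. Diagonal probes have zero defect. For the off-diagonal part of a probe at site $i$, let $\mathbf s^i$ be the configuration with spin $i$ flipped, and let $\omega$ be the resulting energy change. Then

$$\Delta_t(A)=\sum_{\mathbf s}A_{\mathbf s^i\mathbf s}\,e^{i\omega t}\,\frac{e^{-\omega/2}\sigma(\mathbf s)-e^{\omega/2}\sigma(\mathbf s^i)}{\cosh^2(\omega/2)}\,|\mathbf s^i\rangle\langle\mathbf s|. \tag{F1}$$

*Metastable states.—* We use a restricted ensemble of the type introduced in Ref. [22]. A related example with decoupled Ising blocks appears in Ref. [8]. On a large box with minus boundary conditions, take

$$H=-J_0\sum_{\langle ij\rangle}s^z_is^z_j-h\sum_is^z_i,\qquad h=\frac{J_0}{2L},$$

where $J_0$ is a large constant. The block $\Lambda$ lies in the interior.

A contour is a connected component of the union of the closed dual faces that separate opposite spins. Let $\sigma$ be the Gibbs distribution conditioned on all contours having at most $L^{d-1}$ faces.

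An allowed contour with $m$ faces encloses at most $m^{d/(d-1)}\leq mL$ sites. Flipping these sites removes the contour and leaves the others unchanged. It lowers the energy by at least $2J_0m-2hmL=J_0m$, so the contour has probability at most $e^{-J_0m}$. At most $C_d^m$ contours of size $m$ touch or enclose a given cell. For large $J_0$, each spin is therefore positive with probability at most $1/8$.

A term in Eq. (F1) vanishes unless exactly one of $\mathbf s$ and $\mathbf s^i$ is allowed. A flip changes $2d$ faces and affects at most $2^d$ contours. Leaving the allowed set thus requires an adjacent contour with at least $2^{-d}(L^{d-1}-2d)$ faces. It follows that $\|\Delta_t(A)\|_1\leq e^{-cL^{d-1}}$ for large $L$ and all $t$. With Eq. (A2), this is the first bound in Eq. (9).

By Markov's inequality, the event $\sum_{i\in\Lambda}s_i^z\leq-\ell^d/2$ has probability at least $1/2$ in $\sigma_\Lambda$. Comparing each configuration with its global flip shows that its probability in $\pi_\Lambda$ is at most $e^{-h\ell^d}$. Monotonicity of the relative entropy gives

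$$D(\sigma_\Lambda\|\pi_\Lambda)\geq\tfrac12h\ell^d-\ln2,$$

which is the second bound in Eq. (9).

*Two-temperature states.—* The bond variables are independent, which gives Eq. (10). Consider a bulk spin. If its neighbors are parallel, flipping it changes one even and one odd bond by the same energy. The probability ratio is then $e^{-\omega}$, and the term in Eq. (F1) vanishes.

If its neighbors are antiparallel, then $\omega=0$. The trace against a single-site observable sums $\sigma(\mathbf s)-\sigma(\mathbf s^i)$ over all such configurations at fixed $s_i^z$. This sum vanishes by global spin-flip symmetry. Hence $\operatorname{Tr}[B\Delta_t(A)]=0$ for all $t$ and all single-site $B$. Since the state is stationary and the filter in Eq. (A1) has no zeros, the FDR (2) holds exactly.
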